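\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\QZ}{\Q_\ell/\Z_\ell}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frob}{\operatorname{Fr}}
\newcommand{\et}{\text{\rm\'et}}

\begin{document}

\title{Divisibility in motivic Bloch--Ogus theory without weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colliot-Th\'el\`ene and Schreieder proved that unramified Milnor K-theory and unramified motivic cohomology of a smooth projective variety over a separably closed field become divisible in the function field, away from the characteristic.
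We give a short proof of this theorem and of their results on the motivic coniveau filtration.
Each class is descended to the fixed field of a Frobenius element, where the relevant group with $\QZ$-coefficients is finite.
The theory of weights is not needed: the integrality of Frobenius eigenvalues and the Lang--Weil estimate suffice.
\end{abstract}

\maketitle

\section{Introduction}

On a smooth projective variety over a separably closed field $k$, a rational function without zeros or poles is constant.
It therefore has an $m$-th root for every $m$ invertible in $k$.
Colliot-Th\'el\`ene and Raskind \cite{CTR} found an analogue of this fact for $K_2$.
Recently, Colliot-Th\'el\`ene and Schreieder \cite{CTS} extended it to all Milnor K-groups and to motivic cohomology.

This note gives a simpler proof of their results, which we now recall.

\subsection{Unramified Milnor K-theory}
Write $\mathcal K^M_n$ for the Zariski sheaf of Milnor K-groups on a smooth variety $X$.
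Let $K^M_n(k(X))_{nr}$ be the group of classes whose tame symbol vanishes at every point of codimension one.

\begin{theorem}[{\cite[Theorem 1.1, Corollary 1.2]{CTS}}]\label{thm:milnor}
Suppose that $k$ is separably closed, that $m$ is invertible in $k$, and that $X$ is a smooth projective $k$-variety.
For every $n\geq 1$:
\begin{enumerate}
\item the map $H^0(X,\mathcal K^M_n)\to H^0(X,\mathcal K^M_n/m)$ vanishes;
\item $K^M_n(k(X))_{nr}$ lies in the maximal $m$-divisible subgroup of $K^M_n(k(X))$.
\end{enumerate}
\end{theorem}

Over the algebraic closure of a finite field, such a divisibility statement appeared earlier in \cite[Lemma 4.1]{Sch}.

\subsection{Unramified motivic cohomology}
The group $H^i_{M,nr}(X,A(n))$ consists of the classes in $H^i_M(k(X),A(n))$ with trivial residue at every point of codimension one.
Theorem \ref{thm:milnor} will be deduced from the case $i=n$ of the next result.

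\begin{theorem}[{cf.\ \cite[Theorem 1.3]{CTS}}]\label{thm:unramified}
Let $k$, $m$ and $X$ be as in Theorem \ref{thm:milnor}.
For $n\geq 1$ and $i\in\Z$, the group $H^i_{M,nr}(X,\Z(n))$ is contained in an $m$-divisible subgroup of $H^i_M(k(X),\Z(n))$.
In particular, it maps to zero in $H^i_{M,nr}(X,\Z/m(n))$ and in $H^i_{nr}(X_{\et},\mu_m^{\otimes n})$.
\end{theorem}

The case $i\neq n$ is also contained in work of Kahn \cite[Theorem 3.1]{Kah18}.

\subsection{Motivic coniveau filtration}
For a quasi-projective scheme $X$ of pure dimension $d$, put $H^i_{BM,M}(X,\Z(n))=\CH_{d-n}(X,2n-i)$.
A class belongs to the subgroup $N^c$ if it dies on the complement of some closed subset of codimension $\geq c$.

\begin{theorem}[{\cite[Theorems 1.4 and 1.6]{CTS}}]\label{thm:coniveau}
Suppose that $k$ is finite or separably closed and that the prime $\ell$ is invertible in $k$.
Every equi-dimensional quasi-projective $k$-scheme $X$ satisfies
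$$
N^cH^i_{BM,M}(X,\Z(n))\otimes\QZ=0\qquad\text{for }c>i-n.
$$
In particular, $H^i_{BM,M}(X,\Z(n))\otimes\QZ=0$ for $i<n$.
\end{theorem}

If $X$ is smooth, then $N^{i-j}$ is the image $L_j$ of $H^i(X_{\rm Zar},\tau_{\leq j}\Z(n))$, by the comparison of the coniveau and hypercohomology spectral sequences due to Deligne and Paranjape \cite[Corollary 4.4]{Par}.
The theorem then says that $L_j\otimes\QZ=0$ for $j<n$.

\subsection{The method}
The proofs in \cite{CTS} pass to $\ell$-adic cohomology and show that weight zero does not occur there.
They use the Weil conjectures and the theory of mixed sheaves \cite{WeilI,WeilII}, alterations, pro-\'etale Borel--Moore homology, and the weights of refined unramified cohomology.
Singular schemes require in addition a cycle class map and a comparison theorem of Kok and Zhou.
The alternative proofs in \cite[\S 6.3 and Appendix B]{CTS} rest on the same weight computations.
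None of this is used below.
We do use the norm residue theorem, as \cite{CTS} does.

A group of the form $A\otimes\QZ$ is divisible, so it vanishes as soon as it embeds in a finite group.
Over a separably closed field, motivic cohomology with $\QZ$-coefficients is usually infinite.
However, any given class comes from a subfield $K$ whose absolute Galois group is generated by one Frobenius element, and over $K$ the groups that we need are finite.
Finiteness passes through exact sequences, so the localization sequence reduces everything to smooth varieties.
For these we only have to exclude one Frobenius eigenvalue, and this can be done with the Riemann hypothesis for curves alone, in the form of the Lang--Weil estimate.
Finite and separably closed ground fields are treated by the same argument.

Several ingredients are borrowed.
Playing divisibility against finiteness is the method of \cite{CTR}; see also \cite[Appendix C]{CTS}.
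Over finite fields, finiteness results of the kind we use are in \cite{CTSS,Kah03}.
The closest earlier work is Kahn's note \cite{Kah18}, which treats smooth varieties over separably closed fields in the range $i<n$.
From it we take the use of compact supports and of Deligne's integrality theorem, as well as the proof of Lemma \ref{lem:torsion}.
Fixed fields of Frobenius lifts are a familiar tool in class field theory.
What we add is the descent to such a field, which gives all three theorems from one finiteness statement, and the observation that the Lang--Weil estimate is enough for the case $i=n$.

\subsection{Structure of the paper}
Section \ref{sec:prelim} lists the facts on motivic cohomology that we use.
The field $K$ is constructed in Section \ref{sec:frobenius}, and the three theorems are proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
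Varieties are integral, and $\ell$ is a prime invertible in the ground field.
For an abelian group $A$, the sequence
$$
0\to A[\ell^\infty]\to A\to A[1/\ell]\to A\otimes\QZ\to 0
$$
is exact.
If the last group vanishes, then $a/\ell$ comes from $A$ for each $a\in A$.
Thus
\begin{equation}\label{eq:elementary}
A\otimes\QZ=0\quad\Longrightarrow\quad A=\ell A+A[\ell^\infty].
\end{equation}

\subsection{Motivic cohomology}
For a quasi-projective scheme $Z$ over a field, let $\CH_r(Z,s;A)$ be Bloch's higher Chow group \cite{Blo86} with coefficients in $A$, defined by cycles of dimension $r+s$ on $Z\times\Delta^s$.
It depends only on $Z_{\rm red}$.
We omit $A$ if $A=\Z$.
If $U$ is smooth of pure dimension $d$, then
\begin{equation}\label{eq:index}
H^i_M(U,A(n))=\CH_{d-n}(U,2n-i;A).
\end{equation}
This group is zero for $n<0$, and for $i>n$ if $U$ is the spectrum of a field.
We use the following standard facts.

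\begin{enumerate}
\item[(M1)] \emph{Limits and transfers.}
Higher Chow groups commute with filtered unions of ground fields.
The groups of a generic point are the direct limits of those of its open neighbourhoods.
For a finite extension of the ground field, pull-back followed by push-forward is multiplication by the degree.

\item[(M2)] \emph{Coefficients.}
The cycle complex consists of free abelian groups, so
$$
0\to\CH_r(Z,s)\otimes A\to\CH_r(Z,s;A)\to\operatorname{Tor}(\CH_r(Z,s-1),A)\to0
$$
is exact.
For $A=\QZ$, the last term is $\CH_r(Z,s-1)[\ell^\infty]$.

\item[(M3)] \emph{Localization} \cite{Blo94,Lev}.
A closed subset $S\subset Z$ gives an exact sequence
$$
\CH_r(S,s;A)\to\CH_r(Z,s;A)\to\CH_r(Z\setminus S,s;A)\xrightarrow{\partial}\CH_r(S,s-1;A),
$$
compatible with restriction to open subsets.
The residue maps are obtained from $\partial$ by passing to generic points.

\item[(M4)] \emph{Norm residue theorem} \cite{Voe,SV,GL}.
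If $U$ is smooth, $m$ is invertible in the ground field and $n\geq0$, then
$H^i_M(U,\Z/m(n))\simeq H^i_{\et}(U,\mu_m^{\otimes n})$ for $i\leq n$.
In the limit, the same holds with coefficients $\QZ(n)$, and for the local rings of $U$.

\item[(M5)] \emph{Milnor K-theory.}
Products of units give an isomorphism $K^M_n(R)\simeq H^n_M(R,\Z(n))$ if $R$ is a field \cite{NS,Tot}, or a local ring of a smooth variety over an infinite field \cite[Theorem 1.1]{Ker}.
\end{enumerate}

\subsection{Divisibility of torsion classes}
The following argument is taken from the proof of \cite[Theorem 3.1]{Kah18}.
For $i=n$, compare \cite[Theorem B.1]{CTS}.

\begin{lemma}\label{lem:torsion}
If a field $F$ of characteristic $\neq\ell$ contains all $\ell$-power roots of unity, then $H^i_M(F,\Z(n))[\ell^\infty]$ is divisible for all $i$ and all $n\geq 0$.
\end{lemma}

\begin{proof}
We may assume $i\leq n$.
By (M2) and (M4), the group is a quotient of $H^{i-1}_{\et}(F,\QZ(n))$, which is zero for $i\leq0$.
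For $i\geq1$, the roots of unity allow us to change the twist, and
$$
H^{i-1}_{\et}(F,\QZ(n))\simeq H^{i-1}_{\et}(F,\QZ(i-1))\simeq K^M_{i-1}(F)\otimes\QZ
$$
is divisible.
\end{proof}

\section{Frobenius eigenvalues and Frobenius fixed fields}\label{sec:frobenius}

\subsection{Excluding one eigenvalue}
For a separated scheme $U$ of finite type over $\F_q$, we abbreviate $H^j(U)=H^j_{\et}(U_{\bar\F_q},\Q_\ell)$, and similarly with compact supports.
Eigenvalues are those of the geometric Frobenius $\Frob$.
Besides Poincar\'e duality, the weak Lefschetz theorem and the trace formula \cite[Chapter VI]{Mil}, we need two classical results.

\begin{itemize}
\item \emph{Integrality} \cite[Corollaire 5.5.3]{SGA7}.
If $\dim U\leq d$ and $\beta$ is an eigenvalue on $H^j_c(U)$, then $\beta$ and $q^{d-j}\beta$ are algebraic integers.
\item \emph{The Lang--Weil estimate} \cite{LW}.
If $U$ is projective and geometrically integral of dimension $d$, then $\#U(\F_{q^e})=q^{ed}+O(q^{e(d-1/2)})$ as $e\to\infty$.
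\end{itemize}

\begin{lemma}\label{lem:eigenvalue}
Let $U$ be smooth, separated and of pure dimension over $\F_q$.
Then $q^n$ is not an eigenvalue on $H^i(U)$ provided that
\begin{equation}\label{eq:range}
i<n,\qquad\text{or}\qquad U\text{ is projective and }i=n\geq1 .
\end{equation}
\end{lemma}

The projective case is of course a weak form of Deligne's theorem \cite{WeilI}.
We prove it instead by a reduction, of a classical kind, to a point count.

\begin{proof}
Let $d=\dim U$ and let $\lambda$ be an eigenvalue on $H^i(U)$.
By duality, $q^d/\lambda$ is an eigenvalue on $H^{2d-i}_c(U)$, so $q^i/\lambda$ is an algebraic integer.
This settles the case $i<n$.

For projective $U$, we show by induction on $n\geq1$ that neither $1$ nor $q^n$ is an eigenvalue on $H^n(U)$.
It suffices to prove this after a finite extension of $\F_q$, so we may assume that $U$ is geometrically connected.
The space $H^n(U)$ embeds in $H^n(U\times\mathbb P^n)$.
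If $\dim U>n$, it also embeds in the $n$-th cohomology of a smooth hyperplane section, which exists over a finite extension and is geometrically connected.
We may therefore assume that $\dim U=n$.
Duality now exchanges the eigenvalues $1$ and $q^n$ on $H^n(U)$, so it is enough to exclude $q^n$.

Let $\mu_j$ be the multiplicity of $q^n$ on $H^j(U)$.
We have $\mu_{2n}=1$, and $\mu_j=0$ for $j<n$ by the first paragraph.
For $n<j<2n$, the number $\mu_j$ is the multiplicity of $1$ on $H^{2n-j}(U)$, which is zero by induction.
Hence the zeta function
$$
Z(U,t)=\prod_j\det\bigl(1-t\Frob\mid H^j(U)\bigr)^{(-1)^{j+1}}
$$
has a pole of order $1+(-1)^n\mu_n$ at $t=q^{-n}$.
On the other hand, by the Lang--Weil estimate,
$$
(1-q^nt)\,Z(U,t)=\exp\sum_{e\geq1}\bigl(\#U(\F_{q^e})-q^{en}\bigr)\frac{t^e}{e}
$$
is holomorphic and nowhere zero for $|t|<q^{1/2-n}$.
So the pole is simple, and $\mu_n=0$.
\end{proof}

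\subsection{Finiteness over the fixed field}

\begin{proposition}\label{prop:K}
Let $k_0$ be a finitely generated field with separable closure $k_s$, and let finitely many smooth quasi-projective $k_0$-varieties be given.
There is a field $k_0\subset K\subset k_s$, equal to $k_0$ if $k_0$ is finite, such that $H^i_M(U_K,\QZ(n))$ is finite for each of the given varieties $U$ and all $i,n$ satisfying \eqref{eq:range}.
\end{proposition}

\begin{proof}
Choose a normal finitely generated $\Z[1/\ell]$-algebra $R$ with fraction field $k_0$.
After localizing $R$, each $U$ extends to a smooth quasi-projective morphism $f\colon\mathcal U\to\Spec R$ of pure relative dimension $d=\dim U$, projective if $U$ is.
The sheaves $R^jf_!\Z_\ell$ are constructible and commute with base change \cite[Expos\'e VI, \S 2.2]{SGA5}.
After localizing again, they are all lisse.

Fix a maximal ideal of the integral closure of $R$ in $k_s$.
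It lies over a closed point of $\Spec R$ with finite residue field $\F_q$, and its decomposition group surjects onto $\Gal(\bar\F_q/\F_q)$.
Let $\sigma$ be a lift of $\Frob$ to this group, and put
$$
K=k_s^{\sigma}.
$$
The procyclic group $\Gal(k_s/K)$ surjects onto $\Gal(\bar\F_q/\F_q)$, so it is isomorphic to $\widehat\Z$.
If $k_0$ is finite, then $R=k_0=K$.

Let $U,i,n$ satisfy \eqref{eq:range}; we may assume $n\geq0$.
Let $U'$ be the fibre of $f$ over our closed point, and let $b\in\{i-1,i\}$.
Since $R^{2d-b}f_!\Z_\ell$ is lisse, there is an isomorphism of finitely generated $\Z_\ell$-modules
$$
M:=H^{2d-b}_c(U_{k_s},\Z_\ell(d-n))\simeq H^{2d-b}_c(U'_{\bar\F_q},\Z_\ell(d-n))
$$
which takes $\sigma$ to $\Frob$.
Thus $M\otimes\Q_\ell$ is dual to $H^b(U')(n)$, on which $1$ is not an eigenvalue by Lemma \ref{lem:eigenvalue}.
It follows that $\sigma-1$ has finite kernel and cokernel on $M$.
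The same is then true on
$$
H^b:=H^b_{\et}(U_{k_s},\QZ(n))\simeq\Hom_{\Z_\ell}(M,\QZ),
$$
where the isomorphism is Poincar\'e duality.
The Hochschild--Serre sequence
$$
0\to H^{i-1}/(\sigma-1)\to H^i_{\et}(U_K,\QZ(n))\to (H^i)^{\sigma}\to0
$$
shows that its middle term is finite.
As $i\leq n$, this term is $H^i_M(U_K,\QZ(n))$ by (M4).
\end{proof}

\section{Proof of Theorems \ref{thm:milnor}, \ref{thm:unramified} and \ref{thm:coniveau}}\label{sec:proofs}

\subsection{A vanishing result}
For the two parts of the next theorem, compare \cite[Theorem 1.6 and Proposition 5.9]{CTS}.

\begin{theorem}\label{thm:vanishing}
Let $k$ be finite or separably closed, and let $Z$ be a quasi-projective $k$-scheme.
\begin{enumerate}
\item If $r+s>\dim Z$, then $\CH_r(Z,s)\otimes\QZ=0$.
\item If $Z$ is closed in a smooth projective variety $X$ and $\dim Z\leq\dim X-2$, then $H^n_M(X\setminus Z,\Z(n))\otimes\QZ=0$ for all $n\geq1$.
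\end{enumerate}
\end{theorem}

\begin{proof}
By (M1), the groups in question inject under purely inseparable extensions of $k$.
So we may assume that $k$ is finite or algebraically closed.
Then $Z$ is a disjoint union of smooth locally closed subvarieties $U_1,\dots,U_t$, with $U_a$ open in $U_a\cup\dots\cup U_t$.

Let $\alpha$ be a class in $\CH_r(Z,s)$, respectively in $H^n_M(X\setminus Z,\Z(n))$.
Choose a finitely generated subfield $k_0\subset k$ over which $Z$, the $U_a$, the class $\alpha$ and, in case (2), the embedding $Z\subset X$ are defined; take $k_0=k$ if $k$ is finite.
Proposition \ref{prop:K}, applied to the $U_a$ and in case (2) also to $X$, yields a field $k_0\subset K\subset k$.
We claim that
\begin{equation}\label{eq:finite}
\CH_r(Z_K,s;\QZ)\ \text{ is finite whenever }r+s>\dim Z.
\end{equation}
By (M3), it suffices to check this with $Z$ replaced by each $U_a$.
Under \eqref{eq:index}, the inequality $r+s>\dim U_a$ says that the degree is smaller than the twist, so the proposition applies.

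In case (2), put $d=\dim X$ and consider the exact sequence
$$
H^n_M(X_K,\QZ(n))\to H^n_M((X\setminus Z)_K,\QZ(n))\to\CH_{d-n}(Z_K,n-1;\QZ).
$$
The first group is finite by the proposition.
The last is finite by \eqref{eq:finite}, because $d-1>\dim Z$.
Hence the middle group is finite as well.

Let $A_K$ denote $\CH_r(Z_K,s)$, respectively $H^n_M((X\setminus Z)_K,\Z(n))$.
By (M2), the divisible group $A_K\otimes\QZ$ embeds in one of the finite groups just found, so it is zero.
Since $\alpha$ comes from $A_K$, we get $\alpha\otimes u=0$ for all $u\in\QZ$.
\end{proof}

\subsection{The coniveau filtration}

\begin{proof}[Proof of Theorem \ref{thm:coniveau}]
Let $d=\dim X$.
By (M3), the group $N^cH^i_{BM,M}(X,\Z(n))$ is generated by the images of the groups $\CH_{d-n}(Z,2n-i)$, where $Z\subset X$ is closed of dimension $\leq d-c$.
If $c>i-n$, then $(d-n)+(2n-i)>d-c$, and Theorem \ref{thm:vanishing}(1) applies to each of them.
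The last assertion is the case $c=0$.
\end{proof}

\subsection{Unramified classes}

\begin{proof}[Proof of Theorem \ref{thm:unramified}]
Put $A=H^i_{M,nr}(X,\Z(n))$ and $B=H^i_M(k(X),\Z(n))$.
We may assume $i\leq n$, since otherwise $B=0$.

We first check that $A$ is the union of the images of the groups $H^i_M(X\setminus Z,\Z(n))$, where $Z$ is closed of codimension $\geq2$.
These images clearly lie in $A$.
Conversely, represent an element of $A$ by a class $\alpha$ on a dense open subset $X\setminus D$.
The boundary $\partial\alpha$ vanishes at the generic point of each divisorial component of $D$.
By (M1), it vanishes on pairwise disjoint open neighbourhoods of these points in $D$.
The complement $Z\subset D$ of these neighbourhoods has codimension $\geq2$ in $X$, and $\alpha$ extends to $X\setminus Z$ by (M3).

Now let $\ell$ be a prime dividing $m$.
Theorem \ref{thm:vanishing} gives $H^i_M(X\setminus Z,\Z(n))\otimes\QZ=0$, by part (1) if $i<n$ and by part (2) if $i=n$.
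Hence $A\otimes\QZ=0$, and $A\subset\ell A+B[\ell^\infty]$ by \eqref{eq:elementary}.
The groups $B[\ell^\infty]$ are divisible by Lemma \ref{lem:torsion}.
Therefore the subgroup
$$
A+\sum_{\ell\mid m}B[\ell^\infty]\ \subset\ B
$$
is $\ell$-divisible for every $\ell\mid m$, and so it is $m$-divisible.

The two maps in the theorem are restrictions of homomorphisms from $B$ to groups killed by $m$.
They vanish on $A$ because $A\subset mB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:milnor}]
Let $F=k(X)$, and identify $K^M_n(F)$ with $H^n_M(F,\Z(n))$ by (M5).
The kernel of the tame symbol at a point $x$ of codimension one is generated by symbols of units of $\mathcal O_{X,x}$ \cite[Proposition 7.1.7]{GS}.
Such symbols define motivic classes on a neighbourhood of $x$, so they have no residue at $x$.
Thus $K^M_n(F)_{nr}\subset H^n_{M,nr}(X,\Z(n))$, and (2) follows from Theorem \ref{thm:unramified}.

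The generic germ of a global section of $\mathcal K^M_n$ is unramified, hence divisible by $m$.
To deduce (1), it remains to see that $K^M_n(\mathcal O)/m\to K^M_n(F)/m$ is injective for each local ring $\mathcal O$ of $X$.
By (M5), (M2) and (M4), the source embeds in $H^n_{\et}(\mathcal O,\mu_m^{\otimes n})$.
This group embeds in $H^n_{\et}(F,\mu_m^{\otimes n})$ by the theorem of Bloch and Ogus \cite{BO}, and the composite embedding factors through $K^M_n(F)/m$.
\end{proof}

\end{document}
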